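\documentclass[12pt]{article}

\usepackage{amsfonts,amsmath,amssymb,bm,hyperref,a4wide,cite}

\newcommand{\rd}{\mathrm{d}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cE}{\bm{\mathcal{E}}}
\newcommand{\cB}{\bm{\mathcal{B}}}

\begin{document}

\title{\textbf{Electroweak current and magnetic helicity in a rotating electron plasma with inhomogeneous moving matter}}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
We compute the parity violating electric current in a rotating electron gas coupled by neutral currents to matter with arbitrary density and velocity profiles. The result is linear in the Fermi constant and in the velocities, and it is exact in the electron mass, the temperature and the gradients of the profiles. The current is the curl of a magnetization fixed by the velocity of matter relative to the electrons. It vanishes in uniform corotating matter, whereas a quantized neutron vortex carries about $25\,\mu\text{A}$. For time dependent backgrounds we obtain a conserved current, the Adler anomaly and the magnetic helicity balance, in which counterflow and compression are the electroweak sources. For a neutron star with a rigidly rotating charged component, we show that no stationary neutron background can sustain a magnetic cycle. We also bound the helicity change independently of the small scale structure of the field, and find it exactly for a uniform star. These results exclude the electroweak pulsar cycle of several thousand years which was proposed earlier.
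\end{abstract}

\section{Introduction}

A plasma with an imbalance of right and left fermions carries electric currents along the magnetic field and along the vorticity. These are the chiral magnetic effect (CME)~\cite{Vil80a,Fuk08} and the chiral vortical effect (CVE)~\cite{Vil80b,SonSur09}; see Ref.~\cite{Kha16} for a review. The Adler anomaly ties the imbalance to the magnetic helicity. Hence a process which violates parity can, in principle, change the topology of a macroscopic field.

This possibility is of interest for a neutron star (NS), where electrons are ultrarelativistic. The obstacle is the fast chirality flip in collisions~\cite{Gra15}. Charged current sources which compete with the flips were considered in Refs.~\cite{SigLei16,HarSen26}, and the efficiency of chiral dynamos was examined in Ref.~\cite{SkoBel26}. The imbalance maintained by the magnetic field itself was studied in Refs.~\cite{DehPon25,Deh26}.

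Neutral currents act differently, since they create a permanent parity odd potential $V_5$ for electrons. A magnetic instability driven by $V_5$ was suggested in Ref.~\cite{DvoSem15}. Kaplan, Reddy and Sen~\cite{Kap17} showed that it is absent in uniform matter at rest. Their analysis does not cover moving or inhomogeneous matter. For rotating matter, Dvornikov~\cite{Dvo15} predicted a current along the angular velocity $\bm{\omega}$, called the galvano-rotational effect. In Ref.~\cite{Dvo20}, reviewed in Ref.~\cite{Dvo23}, he derived this current for massless fermions by the Berry phase method. He also obtained a correction to the anomaly and the helicity change rate
\begin{equation}\label{eq:old}
  \dot{H}=-\frac{2V_5}{e\sigma}\int(\nabla\times\mathbf{B})\cdot\bm{\omega}\,\rd^3x
\end{equation}
for rigid rotation and constant density, $\sigma$ being the conductivity. An estimate based on Eq.~\eqref{eq:old} gave the time $4\times10^3\,\text{yr}$, which was identified with a magnetic cycle of pulsars.

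Here we solve this problem for general density and velocity profiles, and we allow the electron gas to move as well. The equilibrium current, Eq.~\eqref{eq:main}, is found without the quasiclassical and massless approximations. It contains the current of Ref.~\cite{Dvo20} as the limit in which the electrons do not rotate. Equation~\eqref{eq:old} is replaced by Eq.~\eqref{eq:helEW}, which holds for time dependent flows. The order of magnitude estimate of the helicity change is replaced by the inequalities~\eqref{eq:bound1} and~\eqref{eq:bound2} and by the exact solution~\eqref{eq:exactH}.

We treat nucleons as a prescribed unpolarized nonrelativistic background, and work to first order in the Fermi constant $G_\mathrm{F}$. Electrons are brought to equilibrium by collisions with the charged component, that is, normal protons or ions, which moves with the velocity $\mathbf{u}$. The neutron velocity $\mathbf{v}$ can differ from $\mathbf{u}$, as it does when neutrons are superfluid. Urca processes, radiative corrections and general relativity are not included. We use Heaviside units with $\hbar=c=1$, and $e$ is the electron charge including its sign.

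The equilibrium current is calculated in Sec.~\ref{sec:EQ}. In Sec.~\ref{sec:ANOM}, we turn to time dependent matter and derive the anomaly equation. The helicity evolution in NS is the subject of Sec.~\ref{sec:APPL}. Section~\ref{sec:CONCL} summarizes the results.

\section{Equilibrium current of rotating electrons to all orders in gradients\label{sec:EQ}}

Let $V^\mu_\mathrm{R,L}=V^0_\mathrm{R,L}(1,\mathbf{v})$ be the potentials of right and left electrons in matter. Their vector and axial combinations are
\begin{equation}
  V^\mu=\tfrac12(V^\mu_\mathrm{R}+V^\mu_\mathrm{L}),
  \qquad
  b^\mu=\tfrac12(V^\mu_\mathrm{R}-V^\mu_\mathrm{L})=-V_5\,(1,\mathbf{v}),
\end{equation}
where $V_5=G_\mathrm{F}n_n/2\sqrt2$ for neutrons of density $n_n$~\cite{DvoSem15}. The vector part only shifts the electromagnetic potential, $eA^\mu\to eA^\mu+V^\mu$, and is restored in Sec.~\ref{sec:ANOM}. The remaining Dirac Hamiltonian is $h_0+W$, with
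\begin{equation}
  h_0=\bm{\alpha}\cdot\hat{\mathbf{p}}+\gamma^0m,
  \qquad
  W=\gamma^5(b^0-\bm{\alpha}\cdot\mathbf{b}).
\end{equation}
Here $\bm{\alpha}=\gamma^5\bm{\Sigma}$, $\bm{\Sigma}/2$ is the spin operator, and $\gamma^5=+1$ for right particles.

Consider a gas with the temperature $T$ and the chemical potential $\mu$ which rotates with $\mathbf{u}=\bm{\Omega}\times\mathbf{x}$. The functions $b^\mu(\mathbf{x})$ are static in the rotating frame and otherwise arbitrary. The equilibrium density matrix is the Fermi function of $h_0+W-\bm{\Omega}\cdot\bm{\mathcal{J}}$, where $\bm{\Omega}\cdot\bm{\mathcal{J}}=\mathbf{u}\cdot\hat{\mathbf{p}}+\Sigma_\Omega/2$ and $\Sigma_\Omega=\bm{\Omega}\cdot\bm{\Sigma}$. As usual, this ensemble is understood as an expansion in $\bm{\Omega}$ far from boundaries. The part of the current linear in $W$ is
\begin{equation}\label{eq:Jdef}
  \mathbf{J}(\mathbf{x})=eT\sum_n\int\rd^3y\,
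  \tr\left[\bm{\alpha}\,S_\Omega(\mathbf{x},\mathbf{y})W(\mathbf{y})S_\Omega(\mathbf{y},\mathbf{x})\right],
\end{equation}
where $S_\Omega=(z-h_0+\bm{\Omega}\cdot\bm{\mathcal{J}})^{-1}$ and $z=\mu+\ri\pi T(2n+1)$. A Pauli--Villars subtraction, which preserves gauge invariance, is implied. The algebra below holds for each mass separately. We keep the terms linear in $\mathbf{b}$ or $\bm{\Omega}$. Since $\mathbf{J}$, $\mathbf{b}$ and $\bm{\Omega}$ are all odd under time reversal, the omitted terms are cubic in the velocities.

Put $\mathbf{r}=\mathbf{y}-\mathbf{x}$. The propagator of the gas at rest is
\begin{equation}
  S(\pm\mathbf{r})=(z+\gamma^0m)g\mp\ri\bm{\alpha}\cdot\nabla g,
  \qquad
  g=-\frac{\exp(-\kappa r)}{4\pi r},
\end{equation}
where $\kappa^2=m^2-z^2$, $\operatorname{Re}\kappa>0$, and $\nabla$ acts on $\mathbf{r}$. Denoting $\partial/\partial z$ by a prime, we have
\begin{equation}\label{eq:gid}
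  g'=\frac{zr}{\kappa}g,
  \qquad
  \nabla g'=-zg\,\mathbf{r},
  \qquad
  \left[(\nabla g)^2-\kappa^2g^2\right]'=4zg^2.
\end{equation}
The last identity follows from the first two and $\nabla g=-(\kappa+1/r)g\,\mathbf{r}/r$.

The angular momentum commutes with $h_0$. Therefore $S_\Omega=S+(\bm{\Omega}\cdot\bm{\mathcal{J}})S'$, and $\bm{\mathcal{J}}$ can be placed on either side of $S'$. This representation goes back to Vilenkin~\cite{Vil80b}. In both propagators we let $\bm{\mathcal{J}}$ act at the observation point:
\begin{align}\label{eq:SOm}
  S_\Omega(\mathbf{x},\mathbf{y})&=S(-\mathbf{r})+U(-\mathbf{r})+\tfrac12\Sigma_\Omega S'(-\mathbf{r}),
  \notag\\
  S_\Omega(\mathbf{y},\mathbf{x})&=S(\mathbf{r})+U(\mathbf{r})+\tfrac12S'(\mathbf{r})\Sigma_\Omega.
\end{align}
Here $U=-\ri(\mathbf{u}\cdot\nabla)S'$, and $\mathbf{u}=\mathbf{u}(\mathbf{x})$ does not depend on $\mathbf{r}$.

We move $\gamma^5$ from $W$ to the current vertex by $\tr[\bm{\alpha}X\gamma^5Y]=\tr[\bm{\Sigma}\bar{X}Y]$, where $\bar{X}=\gamma^5X\gamma^5$ is $X$ with $m\to-m$. For one $\bm{\Sigma}$ and at most three $\bm{\alpha}$ matrices, the only nonzero trace which occurs is
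\begin{equation}\label{eq:trace}
  \tr[\bm{\Sigma}(\bm{\alpha}\cdot\mathbf{a})(\bm{\alpha}\cdot\mathbf{c})]=4\ri\,\mathbf{a}\times\mathbf{c}.
\end{equation}
The term with $b^0$ and without $\bm{\Omega}$ is then proportional to $\nabla g\times\nabla g=0$. Three contributions remain. The motion of matter gives
\begin{equation}\label{eq:T1}
  -\tr\left[\bm{\Sigma}\bar{S}(-\mathbf{r})(\bm{\alpha}\cdot\mathbf{b})S(\mathbf{r})\right]
  =4z\,\nabla g^2\times\mathbf{b}.
\end{equation}
The part of $U(\pm\mathbf{r})$ which contains $\bm{\alpha}$ is $-\bm{\alpha}\cdot\mathbf{d}$, where $\mathbf{d}=\nabla(\mathbf{u}\cdot\nabla g')=-zg\mathbf{u}-z(\mathbf{u}\cdot\mathbf{r})\nabla g$ by Eq.~\eqref{eq:gid}. Thus the orbital motion of electrons gives $b^0$ times
\begin{equation}\label{eq:T2}
  \tr\left[\bm{\Sigma}\bar{U}(-\mathbf{r})S(\mathbf{r})+\bm{\Sigma}\bar{S}(-\mathbf{r})U(\mathbf{r})\right]
  =-8\,\mathbf{d}\times\nabla g=-4z\,\nabla g^2\times\mathbf{u}.
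\end{equation}
The spin terms in Eq.~\eqref{eq:SOm} give $b^0$ times
\begin{multline}\label{eq:T3}
  \tfrac12\tr\left[\bm{\Sigma}\Sigma_\Omega\bar{S}'(-\mathbf{r})S(\mathbf{r})
  +\Sigma_\Omega\bm{\Sigma}\bar{S}(-\mathbf{r})S'(\mathbf{r})\right]
  =\tfrac12\bm{\Omega}\tr\left[\bar{S}(-\mathbf{r})S(\mathbf{r})\right]'
  \\
  =2\bm{\Omega}\left[(\nabla g)^2-\kappa^2g^2\right]'=8zg^2\bm{\Omega}.
\end{multline}
The antisymmetric part of $\Sigma_i\Sigma_j$ drops out of Eq.~\eqref{eq:T3} by Eq.~\eqref{eq:trace}, because $\nabla g'\parallel\nabla g$.

All three contributions contain the same kernel, $K(r)=-4T\sum_nzg^2$. Since $\nabla_\mathbf{r}=-\nabla_\mathbf{x}$ at fixed $\mathbf{y}$, their sum is
\begin{equation}
  \mathbf{J}=e\int\rd^3y\left\{\nabla_\mathbf{x}K\times\left[\mathbf{b}(\mathbf{y})-b^0(\mathbf{y})\mathbf{u}(\mathbf{x})\right]-2Kb^0(\mathbf{y})\bm{\Omega}\right\}.
\end{equation}
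As $\nabla\times\mathbf{u}=2\bm{\Omega}$, the spin term completes a curl. We arrive at
\begin{equation}\label{eq:main}
  \mathbf{J}=\nabla\times\mathbf{M},
  \qquad
  \mathbf{M}(\mathbf{x})=-e\int\rd^3y\,K(|\mathbf{x}-\mathbf{y}|)\,V_5(\mathbf{y})
  \left[\mathbf{v}(\mathbf{y})-\mathbf{u}(\mathbf{x})\right].
\end{equation}

It remains to evaluate the kernel. Let $E_p=\sqrt{p^2+m^2}$, and let $N_p$ be the difference of the electron and positron Fermi distributions. The subtracted expression for the Fourier transform of $K$ converges absolutely, so that we may sum over $n$ first. Using $T\sum_nz/(z^2-E_p^2)=N_p/2$, we get
\begin{equation}\label{eq:Kq}
  \hat{K}(q)=-2\int\frac{\rd^3p}{(2\pi)^3}
  \frac{N_p-N_{|\mathbf{p}+\mathbf{q}|}}{p^2-(\mathbf{p}+\mathbf{q})^2}
  =\frac{1}{2\pi^2q}\int_0^\infty\rd p\,pN_p\ln\left|\frac{2p+q}{2p-q}\right|.
\end{equation}
The regulators do not contribute to Eq.~\eqref{eq:Kq}, since $N_p\to0$ for them. In a degenerate gas with the Fermi momentum $p_\mathrm{F}$, $\hat{K}$ is the Lindhard function,
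\begin{equation}\label{eq:Lind}
  \hat{K}(q)=\frac{p_\mathrm{F}}{2\pi^2}
  \left[\frac12+\frac{4p_\mathrm{F}^2-q^2}{8p_\mathrm{F}q}\ln\left|\frac{2p_\mathrm{F}+q}{2p_\mathrm{F}-q}\right|\right]
  =\frac{p_\mathrm{F}}{2\pi^2}\left[1-\frac{q^2}{12p_\mathrm{F}^2}+\dotsb\right].
\end{equation}
For profiles which are smooth on the scale $1/p_\mathrm{F}$, Eq.~\eqref{eq:main} becomes local:
\begin{equation}\label{eq:Mloc}
  \mathbf{M}=-\frac{ep_\mathrm{F}}{2\pi^2}V_5(\mathbf{v}-\mathbf{u}).
\end{equation}
At nonzero temperature, $p_\mathrm{F}$ in Eq.~\eqref{eq:Mloc} is replaced by $\int_0^\infty N_p\,\rd p$.

To first order in gradients, the formula $\mathbf{J}=\nabla\times\mathbf{M}$ with Eq.~\eqref{eq:Mloc} remains valid if $p_\mathrm{F}$ varies in space and a weak magnetic field is present. Indeed, the terms in which the derivative acts on $b^\mu$ have the same coefficients as in the uniform gas. Hence $\mathbf{J}-\nabla\times\mathbf{M}=\mathbf{Y}_\mu b^\mu$, where $\mathbf{Y}_\mu(\mathbf{x})$ is independent of $b^\mu$. Charge conservation requires $\nabla\cdot(\mathbf{Y}_\mu b^\mu)=0$ for every $b^\mu(\mathbf{x})$, which gives $\mathbf{Y}_\mu=0$. Constraints of this kind are familiar in equilibrium hydrodynamics~\cite{Ban12}.

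Let us compare Eq.~\eqref{eq:main} with earlier results. At $\bm{\Omega}=0$ it is the static limit of the vector--axial polarization tensor, known from neutrino electrodynamics in a plasma~\cite{Dol89,NieSah05}, and $\hat{K}(0)$ is the chiral separation coefficient of Ref.~\cite{MetZhi05}. The CVE of Weyl fermions was identified as a magnetization current in Refs.~\cite{Shi20,SonHos26}. The new element is the dependence on $\bm{\Omega}$ in an inhomogeneous axial background. The rotation of the gas and the motion of matter enter with the same kernel for all $m$, $T$ and $q$.

For $\mathbf{u}=0$, $m=0$ and smooth profiles, we recover the current $\mathbf{J}=e\mu\nabla\times(\mathbf{V}_\mathrm{R}-\mathbf{V}_\mathrm{L})/4\pi^2$ of Ref.~\cite{Dvo20}, whose distribution function describes a gas at rest. For uniform matter with $\mathbf{v}=\bm{\omega}\times\mathbf{x}$, the complete result is
\begin{equation}\label{eq:GRE}
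  \mathbf{J}=-\frac{ep_\mathrm{F}V_5}{\pi^2}(\bm{\omega}-\bm{\Omega}).
\end{equation}
Thus the galvano-rotational current is cancelled by the CVE when the star rotates as a whole. If corotating matter is inhomogeneous, Eqs.~\eqref{eq:main} and~\eqref{eq:Lind} leave $\mathbf{M}=-e\,\bm{\Omega}\times\nabla V_5/12\pi^2p_\mathrm{F}$ at leading order. On the scale $R$ of NS, this is smaller than the uncancelled value by a factor of order $(p_\mathrm{F}R)^{-2}\sim10^{-38}$.

\section{Conserved current and Adler anomaly in time dependent matter\label{sec:ANOM}}

Now $V^\mu$, $b^\mu$ and $\mathbf{u}$ are arbitrary slowly varying functions of $\mathbf{x}$ and $t$, and $\bm{\Omega}=\nabla\times\mathbf{u}/2$. The gas is degenerate and ultrarelativistic, but it need not be in chiral equilibrium. Electrons of chirality $\chi=\pm1$ have the local Fermi momentum $\nu_\chi=\nu+\chi\nu_5$ and the density $n_\chi=\nu_\chi^3/6\pi^2$. Half the difference of their Fermi energies is $\mu_5=\nu_5+b^0$. We keep the first order in $b^\mu$ and $\nu_5$, and the first order in the velocities.

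Let $\cE$ and $\cB$ be the electric and magnetic fields of the potential $eA^\mu+V^\mu$. Each chirality moves in the fields $\cE_\chi=\cE-\chi(\nabla b^0+\dot{\mathbf{b}})$ and $\cB_\chi=\cB+\chi\nabla\times\mathbf{b}$. We take from Refs.~\cite{SonSur09,Che15,SteYee16} the first order hydrodynamics of a Weyl fermion, written in the frame defined by the scatterers:
\begin{gather}
  \rho_\chi=n_\chi+\frac{\chi\nu_\chi}{4\pi^2}\mathbf{u}\cdot\cB_\chi,
  \qquad
  \mathbf{j}_\chi=n_\chi\mathbf{u}+\mathbf{i}_\chi+\frac{\chi}{4\pi^2}
  \left[\nu_\chi(\cB_\chi-\mathbf{u}\times\cE_\chi)+\nu_\chi^2\bm{\Omega}\right],
  \label{eq:const}\\
  \dot{\rho}_\chi+\nabla\cdot\mathbf{j}_\chi=\frac{\chi}{4\pi^2}\cE_\chi\cdot\cB_\chi-\frac{\chi}{2}\Gamma\lambda\mu_5.
  \label{eq:bal}
\end{gather}
Here $\mathbf{i}_\chi$ are the dissipative currents and $\lambda=\nu^2/\pi^2$. We have added the chirality flips with the rate $\Gamma$. They equalize the Fermi energies, so that they relax $\mu_5$ rather than the density difference~\cite{Kap17}.

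The sum of Eqs.~\eqref{eq:bal} over $\chi$ has the right hand side $[\cE\cdot\nabla\times\mathbf{b}-(\nabla b^0+\dot{\mathbf{b}})\cdot\cB]/2\pi^2$. Hence $e(\mathbf{j}_++\mathbf{j}_-)$ is not conserved and cannot be the source in the Maxwell equations. The known remedy~\cite{BarZum84,Lan16,Gor17} is to add the Bardeen--Zumino terms,
\begin{equation}\label{eq:BZ}
  \rho_\mathrm{BZ}=\frac{\mathbf{b}\cdot\cB}{2\pi^2},
  \qquad
  \mathbf{j}_\mathrm{BZ}=\frac{b^0\cB+\cE\times\mathbf{b}}{2\pi^2}.
\end{equation}
Their divergence cancels the above expression, since $\dot{\cB}=-\nabla\times\cE$ and $\nabla\cdot\cB=0$.

We introduce $\mathbf{w}=\mathbf{b}-b^0\mathbf{u}=-V_5(\mathbf{v}-\mathbf{u})$, for which $\nabla\times\mathbf{w}=\nabla\times\mathbf{b}+\mathbf{u}\times\nabla b^0-2b^0\bm{\Omega}$. Adding Eqs.~\eqref{eq:const} and~\eqref{eq:BZ} and substituting $\nu_5=\mu_5-b^0$, we find the anomalous part of the electric current:
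\begin{align}\label{eq:Jan0}
  \frac{2\pi^2}{e}\mathbf{J}_\mathrm{an}
  &=\nu_5(\cB-\mathbf{u}\times\cE+2\nu\bm{\Omega})+\nu(\nabla\times\mathbf{b}+\mathbf{u}\times\nabla b^0)+b^0\cB+\cE\times\mathbf{b}
  \notag\\
  &=\mu_5(\cB-\mathbf{u}\times\cE+2\nu\bm{\Omega})+\nabla\times(\nu\mathbf{w})+(\cE-\nabla\nu)\times\mathbf{w}.
\end{align}
Following Ref.~\cite{Avd16}, we include the momentum of the fluid in the potential and define
\begin{equation}\label{eq:tilde}
  e\tilde{\mathbf{E}}=\cE-\nabla\nu-\partial_t(\nu\mathbf{u}),
  \qquad
  e\tilde{\mathbf{B}}=\cB+\nabla\times(\nu\mathbf{u}).
\end{equation}
Then Eq.~\eqref{eq:Jan0} reads
\begin{equation}\label{eq:Jan}
  \mathbf{J}_\mathrm{an}=C\mu_5(\tilde{\mathbf{B}}-\mathbf{u}\times\tilde{\mathbf{E}})+\nabla\times\mathbf{M}+C\tilde{\mathbf{E}}\times\mathbf{w},
  \qquad
  C=\frac{e^2}{2\pi^2},
\end{equation}
where $\mathbf{M}$ is given by Eq.~\eqref{eq:Mloc} with $p_\mathrm{F}=\nu$. This confirms the massless limit of Eq.~\eqref{eq:Mloc} by an independent method and extends it to arbitrary flows $\mathbf{u}$.

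In the difference of Eqs.~\eqref{eq:bal}, the anomalous terms contain no contribution linear in $b^\mu$ or $\nu_5$. They combine by means of the identity
\begin{equation}
  \partial_t(\nu\mathbf{u}\cdot\cB)+\nabla\cdot\left[\nu(\cB-\mathbf{u}\times\cE)+\nu^2\bm{\Omega}\right]
  =\cE\cdot\cB-e^2\tilde{\mathbf{E}}\cdot\tilde{\mathbf{B}}.
\end{equation}
Indeed, to first order in $\mathbf{u}$ both sides equal $\cB\cdot[\nabla\nu+\partial_t(\nu\mathbf{u})]-(\cE-\nabla\nu)\cdot\nabla\times(\nu\mathbf{u})$. The anomaly equation takes the form
\begin{equation}\label{eq:anom}
  \dot{n}_5+\nabla\cdot(n_5\mathbf{u}+\mathbf{i}_5)=C\tilde{\mathbf{E}}\cdot\tilde{\mathbf{B}}-\Gamma\lambda\mu_5,
  \qquad
  n_5=\lambda(\mu_5+V_5),
\end{equation}
where $n_5=n_+-n_-$ and $\mathbf{i}_5=\mathbf{i}_+-\mathbf{i}_-$.

Equation~\eqref{eq:anom} does not contain the term $\mathbf{E}\cdot\nabla\times(V_5\mathbf{v})$, from which Eq.~\eqref{eq:old} was obtained. That term belongs to the sum of Eqs.~\eqref{eq:bal}, where it is cancelled by Eq.~\eqref{eq:BZ}. The difference contains $\mathbf{E}\cdot\nabla\times\mathbf{V}$ instead, which is absorbed in the definition~\eqref{eq:tilde}.

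The fields~\eqref{eq:tilde} obey the homogeneous Maxwell equations, and $\tilde{\mathbf{E}}$ is the electrochemical field which enters the Ohm law. In a millisecond pulsar, $|\tilde{\mathbf{B}}-\mathbf{B}|\sim2\nu\Omega/|e|\approx0.02\,\text{G}$, of which at most about $10^{-9}\,\text{G}$ is due to $\mathbf{V}$. We neglect this difference and omit the tildes from now on.

\section{Astrophysical applications\label{sec:APPL}}

For the estimates we adopt the parameters of Ref.~\cite{Dvo20}: $V_5=6\,\text{eV}$, $p_\mathrm{F}=10^2\,\text{MeV}$, $\sigma=10^6\,\text{GeV}$, $\Gamma=10^{11}\,\text{s}^{-1}$, $\omega=10^3\,\text{s}^{-1}$, $B=10^{12}\,\text{G}$ and $R=10\,\text{km}$. The ohmic time is then $t_R=\sigma R^2\approx5\times10^{13}\,\text{yr}$.

We take the dissipative currents to be those of an ordinary magnetized plasma, without thermoelectric or parity odd corrections. In the local rest frame of the plasma, the conduction current $\mathbf{J}_c=e(\mathbf{i}_++\mathbf{i}_-)$ and the current $\mathbf{i}_5$ then satisfy
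\begin{equation}\label{eq:Ohm}
  \mathbf{J}_c\cdot\mathbf{B}=\sigma\mathbf{E}\cdot\mathbf{B},
  \qquad
  \mathbf{J}_c\cdot\mathbf{E}=\sigma E_\parallel^2+\sigma_\perp E_\perp^2,
  \qquad
  \mathbf{i}_5\cdot\nabla\mu_5\le0,
\end{equation}
where the components refer to the direction of $\mathbf{B}$ and $\sigma,\sigma_\perp>0$. The Hall conductivity is arbitrary. The last term in Eq.~\eqref{eq:Jan} does no work and changes the conductivity tensor by less than $CV_5<10^{-16}\sigma$. We drop it, and the Amp\`ere law becomes
\begin{equation}\label{eq:Amp}
  \nabla\times(\mathbf{B}-\mathbf{M})=\mathbf{J}_c+C\mu_5\mathbf{B}.
\end{equation}

We first derive the balance of the helicity $H=\int\mathbf{A}\cdot\mathbf{B}\,\rd^3x$. Consider times longer than $1/\Gamma$ and distances longer than the chiral diffusion length $(\sigma/e^2\lambda\Gamma)^{1/2}\sim10^{-2}\,\text{cm}$. Then $\mu_5$ and $\mathbf{i}_5$ can be omitted on the left hand side of Eq.~\eqref{eq:anom}. We write $\lambda V_5=3n_eV_5/\nu$ and use the continuity equation for $n_e=\nu^3/3\pi^2$. This gives
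\begin{equation}\label{eq:mu5}
  \mu_5=\frac{C}{\Gamma\lambda}\mathbf{E}\cdot\mathbf{B}+\mu_\mathrm{EW},
  \qquad
  \mu_\mathrm{EW}=-\frac{\nu}{\Gamma}(\partial_t+\mathbf{u}\cdot\nabla)\frac{V_5}{\nu}.
\end{equation}
If all components move together, $V_5/\nu\propto n_n^{2/3}$ along the flow, and $\mu_\mathrm{EW}=2V_5(\nabla\cdot\mathbf{u})/3\Gamma$. Unlike the density driven sources of Refs.~\cite{SigLei16,HarSen26}, this one is linear in $G_\mathrm{F}$ and needs no weak reactions.

We project Eq.~\eqref{eq:Amp} on $\mathbf{B}$, substitute Eq.~\eqref{eq:mu5} and solve for $\mathbf{E}\cdot\mathbf{B}$. The rate of the helicity production inside the star is
\begin{gather}
  -2\int\mathbf{E}\cdot\mathbf{B}\,\rd^3x
  =-2\int\frac{\mathbf{B}\cdot\nabla\times\mathbf{B}}{\sigma_B}\,\rd^3x+\dot{H}_\mathrm{EW},
  \qquad
  \sigma_B=\sigma+\frac{C^2B^2}{\Gamma\lambda},
  \label{eq:hel}\\
  \dot{H}_\mathrm{EW}=-\frac{e}{\pi^2}\int\frac{\rd^3x}{\sigma_B}
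  \left\{\mathbf{B}\cdot\nabla\times\left[\nu V_5(\mathbf{v}-\mathbf{u})\right]
  +\frac{e\nu B^2}{\Gamma}(\partial_t+\mathbf{u}\cdot\nabla)\frac{V_5}{\nu}\right\}.
  \label{eq:helEW}
\end{gather}
The total $\dot{H}$ also includes the integral of $-2\mathbf{E}\cdot\mathbf{B}$ over the exterior. At $V_5=0$, Eqs.~\eqref{eq:mu5} and~\eqref{eq:hel} reduce to the known anomalous magnetoconductivity~\cite{SonSpi13,DehPon25}.

The two terms in Eq.~\eqref{eq:helEW} describe counterflow and compression. For a smooth field, the ratio of the first one to Eq.~\eqref{eq:old} is of order $(e^2\nu R/\pi^2)|\bm{\omega}-\bm{\Omega}|/\omega$, where $e^2\nu R/\pi^2\approx5\times10^{16}$. Neither term contains derivatives of $\mathbf{B}$, so that fine structure of the field does not enhance them. The short time found in Ref.~\cite{Dvo20} came from summing the contributions of many thin flux rings to Eq.~\eqref{eq:old}. However, $\int\nabla\times\mathbf{B}\,\rd^3x=0$ for the field of each ring, because this field vanishes outside the ring.

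The compression term does not exceed $2C\max|\mu_\mathrm{EW}/\sigma|\,\|\mathbf{B}\|^2$, where $\|\mathbf{B}\|^2=\int B^2\rd^3x$ over all space. Even at $|\nabla\cdot\mathbf{u}|=10^3\,\text{s}^{-1}$, it would need about $10^{12}\,\text{yr}$ to produce the helicity $R\|\mathbf{B}\|^2/\pi$.

A lasting counterflow exists if neutrons are superfluid. Equation~\eqref{eq:main} can be applied to a single straight vortex, although its core is too narrow for a quasiclassical treatment. The total current along the vortex is $e\hat{K}(0)\oint\mathbf{b}\cdot\rd\mathbf{l}$, whatever the structure of the core. If all neutrons take part in the flow with the circulation $\pi/m_n$, where $m_n$ is the neutron mass, then
\begin{equation}
  |I|=\frac{|e|p_\mathrm{F}V_5}{2\pi m_n}\approx25\,\mu\text{A}.
\end{equation}
In contrast to the currents discussed in Ref.~\cite{ChaZhi10}, this one exists at $\mu_5=0$. Averaged over the vortex array, it gives the term with $\bm{\omega}$ in Eq.~\eqref{eq:GRE}. The term with $\bm{\Omega}$ is a uniform return current.

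We now find how much helicity can accumulate. Let the star be a ball of radius $R$ with no currents outside, and let its charged component rotate rigidly. We work in the corotating frame and neglect the displacement current. The densities are static in this frame, $\mathbf{i}_5$ has no normal component at the surface, and $\mu_5=0$ initially.

We split the field into the mutually orthogonal poloidal and toroidal parts, $\mathbf{B}_p=\nabla\times\mathbf{A}_p$ and $\mathbf{B}_t$, where $\mathbf{A}_p$ is toroidal and $\mathbf{B}_t=0$ outside the star. We use two standard facts~\cite{Bac58,Mof78}:
\begin{equation}\label{eq:Backus}
  H=2\int_{r<R}\mathbf{A}_p\cdot\mathbf{B}_t\,\rd^3x,
  \qquad
  \int_{r<R}A_p^2\,\rd^3x\le\frac{R^2}{\pi^2}\|\mathbf{B}_p\|^2.
\end{equation}
The second one is the variational principle for the slowest ohmic mode of a ball. The helicity of a hemisphere, or of any other part of the star, is defined by restricting the first integral to that part. By Eq.~\eqref{eq:Backus}, its initial absolute value does not exceed
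\begin{equation}
  H_*=\frac{R}{\pi}\|\mathbf{B}(0)\|^2,
\end{equation}
which we take as the unit. The strength of the electroweak source is measured by
\begin{equation}
  \epsilon^2=\frac{1}{t\|\mathbf{B}(0)\|^2}\int_0^t\|\mathbf{M}\|^2\,\rd t'.
\end{equation}
Suppose that the counterflow is as fast as the rotation itself, $|\mathbf{v}-\mathbf{u}|\le\omega R$. Then Eq.~\eqref{eq:Mloc} gives $M\le1.6\times10^7\,\text{G}$, and $\epsilon\le1.6\times10^{-5}$ for the root mean square field $10^{12}\,\text{G}$. For a lag $|\bm{\omega}-\bm{\Omega}|=10^{-2}\,\text{s}^{-1}$, both numbers are $10^5$ times smaller.

First, let the neutron flow be stationary, with an arbitrary profile. We keep the full nonlinear Eqs.~\eqref{eq:anom} and~\eqref{eq:Amp}, including the Hall drift and the chiral diffusion. Consider the functional
\begin{equation}
  F=\frac12\int\left[(\mathbf{B}-\mathbf{M})^2+\lambda\mu_5^2\right]\rd^3x.
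\end{equation}
By the Faraday law and Eq.~\eqref{eq:Amp}, its first term changes at the rate $-\int\mathbf{E}\cdot(\mathbf{J}_c+C\mu_5\mathbf{B})\,\rd^3x$. The rate for the second term is found by multiplying Eq.~\eqref{eq:anom} by $\mu_5$. The anomalous contributions cancel, and
\begin{equation}\label{eq:Fdot}
  \dot{F}=-\int_{r<R}\left[\sigma E_\parallel^2+\sigma_\perp E_\perp^2-\mathbf{i}_5\cdot\nabla\mu_5+\Gamma\lambda\mu_5^2\right]\rd^3x\le0.
\end{equation}
On a periodic solution $F$ must be constant. Then $\mathbf{E}=0$ in the star, and the magnetic field is static. Hence there is no magnetic cycle of any period. This extends the energy argument of Ref.~\cite{Kap17} to inhomogeneous moving matter.

Equation~\eqref{eq:Fdot} also implies $\int_0^t\rd t'\int\sigma E_\parallel^2\,\rd^3x\le F(0)$ and $\|\mathbf{B}\|\le\sqrt{2F(0)}+\|\mathbf{M}\|$, where $\sqrt{2F(0)}\le(1+\epsilon)\|\mathbf{B}(0)\|$. We apply the Cauchy--Schwarz inequality, as Berger~\cite{Ber84} did for a classical plasma, and obtain
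\begin{equation}\label{eq:bound1}
  2\int_0^t\rd t'\int_{r<R}|\mathbf{E}\cdot\mathbf{B}|\,\rd^3x
  \le\pi(1+2\epsilon)^2\left(\frac{2t}{\sigma_\mathrm{min}R^2}\right)^{1/2}H_*,
\end{equation}
where $\sigma_\mathrm{min}$ is the least value of $\sigma$. For $t=4\times10^3\,\text{yr}$ and the adopted conductivity, the helicity created or destroyed in any part of the star is at most $4\times10^{-5}H_*$.

Second, let the counterflow depend on time arbitrarily, so that it may be turbulent. Here we use the scalar Ohm law $\mathbf{J}_c=\sigma(\mathbf{x})\mathbf{E}$ and neglect $\mu_5$, as in Ref.~\cite{Dvo20}. The latter is justified by $C^2B^2/\Gamma\lambda\sigma\sim10^{-10}$. Let $\mathbf{B}^{(0)}$ be the solution with $V_5=0$ and the same initial field, and put $\delta\mathbf{B}=\mathbf{B}-\mathbf{B}^{(0)}$. With $\mathbf{a}=-\int_0^t\delta\mathbf{E}\,\rd t'$, we have
\begin{equation}\label{eq:lin}
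  \delta\mathbf{B}=\nabla\times\mathbf{a},
  \qquad
  \sigma\dot{\mathbf{a}}=\nabla\times(\mathbf{M}-\delta\mathbf{B}),
\end{equation}
where $\sigma=0$ outside the star. We multiply the second equation by $2\mathbf{a}$ and integrate over space and time. Since $2\,\delta\mathbf{B}\cdot(\mathbf{M}-\delta\mathbf{B})=M^2-\delta B^2-(\mathbf{M}-\delta\mathbf{B})^2$, this gives
\begin{equation}\label{eq:ident}
  \int\sigma a^2\,\rd^3x+\int_0^t\left(\|\delta\mathbf{B}\|^2+\|\mathbf{M}-\delta\mathbf{B}\|^2\right)\rd t'
  =\int_0^t\|\mathbf{M}\|^2\,\rd t'.
\end{equation}
Thus the time average of $\|\delta\mathbf{B}\|^2$ never exceeds $\epsilon^2\|\mathbf{B}(0)\|^2$.

The helicity densities of the two solutions differ by $2(\delta\mathbf{A}_p\cdot\bar{\mathbf{B}}_t+\bar{\mathbf{A}}_p\cdot\delta\mathbf{B}_t)$, where $\bar{\mathbf{B}}=\mathbf{B}^{(0)}+\delta\mathbf{B}/2$. By Eq.~\eqref{eq:Backus}, $|\delta H|\le(2R/\pi)\|\delta\mathbf{B}\|\|\bar{\mathbf{B}}\|$ for any part of the star. Since $\|\mathbf{B}^{(0)}\|$ does not grow, Eq.~\eqref{eq:ident} yields
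\begin{equation}\label{eq:bound2}
  \frac1t\int_0^t|\delta H|\,\rd t'\le(2\epsilon+\epsilon^2)H_*.
\end{equation}
This bound includes the helicity transported through the equator and the surface. It holds for every $t$, every conductivity profile, and every structure of the field and of the counterflow. For the above parameters its right hand side is at most about $3\times10^{-5}H_*$. A reversal of a large scale linked field requires $|\delta H|\sim H_*$.

Parity also fixes how $\delta H$ is shared between the northern and southern hemispheres. Suppose that the star and the initial field are symmetric under the reflection in the equatorial plane. This is the case for the dipole with two opposite tori considered in Ref.~\cite{Dvo20}. The reflection maps a solution to the solution with $-V_5$ and reverses the helicity. Hence $H_\mathrm{N}(V_5)=-H_\mathrm{S}(-V_5)$, and $\delta H_\mathrm{N}=\delta H_\mathrm{S}$ to first order in $V_5$. The parity violating potential therefore changes the total helicity and leaves $H_\mathrm{N}-H_\mathrm{S}$ unchanged. The opposite pattern was assumed in Ref.~\cite{Dvo20}.

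Finally, we solve Eq.~\eqref{eq:lin} for a uniform star with a constant lag at $t>0$. Inside the star,
\begin{equation}
  \mathbf{M}=\frac{\mathbf{M}_0\times\mathbf{x}}{R},
  \qquad
  \mathbf{M}_0=-\frac{ep_\mathrm{F}V_5R}{2\pi^2}(\bm{\omega}-\bm{\Omega}).
\end{equation}
The induced field is toroidal, $\delta\mathbf{B}=\psi(r,t)\,\mathbf{M}_0\times\mathbf{x}/r$, where now $r=|\mathbf{x}|$. It obeys $\sigma\partial_t\psi=(\partial_r^2+2r^{-1}\partial_r-2r^{-2})\psi$ with $\psi(r,0)=0$. The continuity of the tangential part of $\delta\mathbf{B}-\mathbf{M}$ requires $\psi(R,t)=1$. Expanding the stationary solution $r/R$ in spherical Bessel functions, we find
\begin{equation}
  \psi=2\sum_{k=1}^\infty\frac{j_1(x_kr/R)}{x_kj_2(x_k)}\left[1-\exp(-x_k^2t/t_R)\right],
\end{equation}
where $x_k$ are the positive zeros of $j_1$. At $t\gg t_R$ one has $\delta\mathbf{B}\to\mathbf{M}$. Hence the bound on $\|\delta\mathbf{B}\|$ which follows from Eq.~\eqref{eq:ident} cannot be improved.

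Let $\mathbf{B}^{(0)}$ be the slowest dipole mode with the initial central field $\mathbf{B}_c$, for which $\mathbf{A}_p=(3R/2\pi r)j_1(\pi r/R)\exp(-\pi^2t/t_R)\,\mathbf{B}_c\times\mathbf{x}$. Using Eq.~\eqref{eq:Backus} and $\int_0^1j_1(\pi s)j_1(x_ks)s^2\rd s=x_kj_2(x_k)/[\pi(x_k^2-\pi^2)]$, we obtain
\begin{equation}\label{eq:exactH}
  \delta H(t)=\frac{16}{\pi}R^4(\mathbf{M}_0\cdot\mathbf{B}_c)\exp(-\pi^2t/t_R)
  \sum_{k=1}^\infty\frac{1-\exp(-x_k^2t/t_R)}{x_k^2-\pi^2}.
\end{equation}
Thus a lagging star with an initially nonhelical field acquires a net helicity of a definite sign, which evolves on the ohmic time. At $t\ll t_R$, the sum can be replaced by an integral and equals $(t/\pi t_R)^{1/2}$. For this mode $H_*=3B_c^2R^4/\pi^2$. With $B_c=10^{12}\,\text{G}$ and the largest lag considered above, $|\delta H|\approx10^{-9}H_*$ after $4\times10^3\,\text{yr}$.

\section{Conclusion\label{sec:CONCL}}

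In Sec.~\ref{sec:EQ}, we have found the electroweak current of a rotating electron gas for any mass, temperature and profile of matter. It is a magnetization current determined by the relative motion of matter and electrons. The galvano-rotational effect of Refs.~\cite{Dvo15,Dvo20} survives with the angular velocity replaced by the lag between neutrons and the charged component.

In Sec.~\ref{sec:ANOM}, we have derived the conserved current and the anomaly equation for time dependent backgrounds within first order hydrodynamics. The axial potential enters the anomaly equation only through the equilibrium chiral density $\lambda V_5$.

In Sec.~\ref{sec:APPL}, these results have given the helicity balance~\eqref{eq:helEW}, in which counterflow and compression are the sources. If the charged component rotates rigidly, a stationary neutron background admits no magnetic cycle, even with the Hall and chiral nonlinearities. In the ohmic regime, an arbitrary time dependent counterflow changes the helicity of a typical pulsar by at most about $3\times10^{-5}H_*$ on average. The mechanism of Ref.~\cite{Dvo20} therefore does not explain a pulsar cycle. The effects which remain are a current of about $25\,\mu\text{A}$ along each neutron vortex and the small net helicity in Eq.~\eqref{eq:exactH}.

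The stellar results rely on a local Ohm law with normal protons. A superconducting core and spin polarized nucleons are not covered by our analysis.

\end{document}
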